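\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asser}[thm]{Assertion}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Minimal submanifolds with flat normal bundle]{Minimal submanifolds of spheres with flat normal bundle and maximal first normal space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimal surface with flat normal bundle in a sphere lies in a great $\Sp^3$. We solve the corresponding problem in dimension three: a minimal $M^3\subset\Sp^N$ with flat normal bundle either lies in a great $\Sp^4$ or belongs to one of two explicit families in $\Sp^5$.

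This follows from a classification, in every dimension, of the minimal submanifolds with flat normal bundle whose distinct principal normals are affinely independent. They are built from great spheres and minimal surfaces of $\Sp^3$ by iterating two elementary operations. The result is local and needs no assumption on the intrinsic curvature. As an application, the Peng--Terng pinching problem $3\le S\le6$ for flat normal bundles is settled in all substantial codimensions greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Among submanifolds of higher codimension, those with flat normal bundle are the closest to hypersurfaces \cite{te87,dt19}. Let $f:M^n\to\Sp^N$ be a minimal immersion into the unit sphere with flat normal bundle, and let $\alpha$ be its second fundamental form. The shape operators commute, so each tangent space splits orthogonally as $E_1\oplus\dots\oplus E_g$, with
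$$
\alpha(X,Y)=\ip XY\eta_i\qquad\text{for }X\in E_i .
$$
The distinct normal vectors $\eta_1,\dots,\eta_g$ are the \emph{principal normals}, and $m_i=\dim E_i$ are their multiplicities. They span the first normal space, whose dimension we denote by $q$. Since $f$ is real analytic, $g$ and $q$ take their largest values on a dense open set, and we always mean these values. Minimality reads $\sum_im_i\eta_i=0$, so that
$$
q\le g-1\le n-1 .
$$
We call $f$ \emph{simplicial} if it is minimal, has flat normal bundle and satisfies $q=g-1$. The last condition says that the principal normals are affinely independent.

For $n=2$, flatness of the normal bundle gives nothing beyond codimension one, because the surface lies in a great $\Sp^3$ \cite{er71,ya74}. In higher dimensions, two classical theorems describe special simplicial immersions. The first is the case $g=2$ \cite{ot70}.

\vspace{2mm}
\noindent\textbf{Theorem} (Otsuki). \emph{A minimal hypersurface of $\Sp^{n+1}$, $n\ge3$, with exactly two distinct principal curvatures is locally a product of two spheres or a rotation hypersurface.}
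\vspace{2mm}

The second belongs to the opposite case $g=n$, and prescribes the metric \cite{mo72}.

\vspace{2mm}
\noindent\textbf{Theorem} (Moore). \emph{A minimal submanifold $M^n\subset\Sp^{2n-1}$ of constant sectional curvature is either totally geodesic or a piece of the flat Clifford torus $\Sp^1(1/\sqrt n)\times\dots\times\Sp^1(1/\sqrt n)$.}
\vspace{2mm}

Later results on flat normal bundles also start from an intrinsic condition, such as the Einstein equation \cite{dov18,on18}. It is natural to ask what happens without one. In particular, which minimal $M^3\subset\Sp^N$ with flat normal bundle are not hypersurfaces of a great $\Sp^4$? To our knowledge this has remained open.

The question bears on the gap problems for $S=|\alpha|^2$ that go back to \cite{cdk70}. Closed minimal hypersurfaces of $\Sp^4$ with constant $S$ have $S\in\{0,3,6\}$ \cite{ch93}, and the pinching problem of Peng and Terng \cite{pt83} asks whether $3\le S\le6$ forces $S$ to be constant. In higher codimension, one first needs to know which new submanifolds enter.

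We answer the question by classifying all simplicial immersions. Let $Y_a:M_a^{n_a}\to\Sp^{N_a}$, $1\le a\le s$, be minimal immersions into the unit spheres of mutually orthogonal subspaces. There are two ways to combine them.

\begin{itemize}
\item[(P)] For $s\ge2$ and $n=\sum n_a$, their \emph{product} is
$$
f=\big(\sqrt{n_1/n}\,Y_1,\dots,\sqrt{n_s/n}\,Y_s\big).
$$
\item[(S)] For $s\ge1$ and $n=1+\sum n_a$, a \emph{spiral} over them is
$$
f=\big(z(t),r_1(t)Y_1,\dots,r_s(t)Y_s\big).
$$
Here $(z,r_1,\dots,r_s)$ is a unit speed curve in $\Sp^{s+1}\subset\R^2\times\R^s$ with $r_a>0$ and $z\wedge z'\ne0$, which solves
\begin{equation}\label{ode}
z''+bz'+nz=0,\qquad r_a''+br_a'+nr_a=\frac{n_a}{r_a},\qquad b=\sum_an_a\frac{r_a'}{r_a}.
\end{equation}
\end{itemize}

Both operations are known sources of minimal submanifolds. For (P) see \cite{ch18}. The curves in (S) are weighted geodesics as in Hsiang and Lawson \cite{hl71}, and the name is borrowed from the related construction of Li and Zhang \cite{lz23}. By a \emph{tower} we mean an immersion obtained by finitely many (possibly zero) of these operations, starting from pieces of great spheres of any dimension $\ge1$ and from minimal surfaces of $\Sp^3$ that are not totally geodesic.

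\begin{thm}\label{main}
Let $f:M^n\to\Sp^N$ be a minimal immersion of a connected manifold.
\begin{itemize}
\item[(1)] The immersion $f$ is simplicial if and only if its restriction to some nonempty open set is congruent to a tower.
\item[(2)] If $f$ is simplicial and $M$ is complete and simply connected, then $f$ itself is congruent to a tower, all of whose factors are complete and simply connected.
\end{itemize}
\end{thm}

In dimension three, this covers everything except hypersurfaces.

\begin{cor}\label{dim3}
Let $f:M^3\to\Sp^N$ be a connected minimal submanifold with flat normal bundle. If $f(M)$ lies in no great $\Sp^4$, then it lies in a great $\Sp^5$, and an open piece of it is congruent to a spiral of one of the following forms:
\begin{itemize}
\item[(a)] $\big(z(t),\,r(t)Y\big)$, where $Y$ is a minimal surface of $\Sp^3$ that is not totally geodesic;
\item[(b)] $\big(z(t),\,r_1(t)e^{iu},\,r_2(t)e^{iv}\big)$.
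\end{itemize}
If $M$ is complete, this description holds on its whole universal cover.
\end{cor}

Family (a) contains the products of Lawson's surfaces \cite{la70} with a circle, so it has closed members of infinitely many topological types. Nevertheless there are strong global restrictions.

\begin{cor}\label{global}
Let $f:M^n\to\Sp^N$, $n\ge2$, be a complete connected minimal submanifold with flat normal bundle, whose first normal space has dimension $n-1$ at one point. For $n=3$, this condition only says that $f(M)$ lies in no great $\Sp^4$.
\begin{itemize}
\item[(1)] The universal cover of $M$ is diffeomorphic to $\R^n$.
\item[(2)] If $M$ is closed and $S\le n(n-1)$, then $S\equiv n(n-1)$ and $f$ covers the flat Clifford torus in $\Sp^{2n-1}$.
\end{itemize}
\end{cor}

\begin{rem}
For $n=3$, part {\rm(2)} reduces the Peng--Terng problem for flat normal bundles to the hypersurface case, which we do not address. No description like Theorem \ref{main} can be expected for $q=g-2$, since that class contains every minimal hypersurface of $\Sp^4$ with three distinct principal curvatures.
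\end{rem}

The proof has two main ingredients.

\begin{itemize}
\item \textbf{An order on the principal normals.} Differentiating $\sum m_i\eta_i=0$ twice gives quadratic identities for the connection. They make the relation ``$\eta_j$ varies along $E_i$'' transitive, and its top class determines a warped splitting of $f$.
\item \textbf{Exclusion of the hypergeometric case.} If the top class has several elements and $g\ge3$, the metric is of the kind that occurs in Darboux's isothermic orthogonal systems \cite{da10}. The Codazzi equations then become a linear system of Jordan--Pochhammer type. The Gauss equation fixes its exponent and imposes a quadratic relation on its solutions. We show that this relation fails at a singular point of the system.
\end{itemize}

Section \ref{sec2} derives the structure equations. In Section \ref{sec3}, we study warped immersions in Subsection \ref{s1} and obtain the splitting in Subsection \ref{s2}. Theorem \ref{main} and its corollaries are deduced from Proposition \ref{key} in Subsections \ref{s3} and \ref{s4}. That proposition, and Assertion \ref{asser} on which it rests, are proved in Subsections \ref{s5} and \ref{s6}.

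\section{Preliminaries and Structure Equations}\label{sec2}

Manifolds are connected, and $f$ is regarded as a map into $\R^{N+1}$. It is minimal if and only if $\Delta f=-nf$ \cite{ta66}, and it is then real analytic \cite{mor58}.

Let $f$ be simplicial. We work on a small open set where $g$ and $q$ are attained, so that the $E_i$ and $\eta_i$ are smooth. By means of a parallel normal frame, we treat the $\eta_i$ as functions with values in a fixed Euclidean space. Up to a factor, the only linear relation among them is $\sum m_i\eta_i=0$.

\begin{lem}\label{coord}
There are local coordinates $(u_1,\dots,u_g)$, $u_i\in\R^{m_i}$, such that $E_i$ is spanned by the coordinate fields of $u_i$. Let $\p_i$ denote any one of these fields. For $i\ne j$ there is a function $\Gamma_{ij}$, depending on the choice of $\p_i$ but not on that of $\p_j$, with
\begin{align}
\p_i\p_jf&=\Gamma_{ij}\,\p_jf+\Gamma_{ji}\,\p_if,\label{fij}\\
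\p_i\eta_j&=\Gamma_{ij}(\eta_i-\eta_j),\qquad
m_i\,\p_i\eta_i=-\sum_{j\ne i}m_j\Gamma_{ij}(\eta_i-\eta_j).\label{cod}
\end{align}
If $m_i\ge2$, then $\Gamma_{ij}=0$ for all $j\ne i$.
\end{lem}

\begin{proof}
Let $X\in E_i$, $Y\in E_j$ and $Z\in E_k$ be local sections. For distinct $i,j,k$, the Codazzi equation reads
$$
\ip{\nabla_XY}Z(\eta_j-\eta_k)=\ip{\nabla_YX}Z(\eta_i-\eta_k).
$$
Both coefficients vanish by affine independence. For $k=j\ne i$, it reads
$$
\ip YZ\,X(\eta_j)=\ip{\nabla_YX}Z(\eta_i-\eta_j).
$$
Hence $\ip{\nabla_YX}Z=\gamma_j(X)\ip YZ$ for some linear form $\gamma_j$. It follows that $[E_j,E_j]\subset E_j$ and $[E_i,E_j]\subset E_i\oplus E_j$. Thus every $E_i^\perp$ is integrable, which gives the coordinates. With $\Gamma_{ij}=\gamma_j(\p_i)$, we obtain \eqref{fij} and the first equation in \eqref{cod}. The second follows from minimality.

If $m_i\ge2$, the Codazzi equation for orthogonal $X,Y\in E_i$ gives $|Y|^2X(\eta_i)=0$. By \eqref{cod} and affine independence, all $\Gamma_{ij}$ vanish.
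\end{proof}

By \eqref{cod}, the first normal bundle is parallel. Its sum with $\R f\oplus TM$ is therefore a constant subspace, and $f(M)$ lies in a great $\Sp^{n+q}$; compare \cite{er71}.

\begin{lem}\label{flat}
For distinct indices $i,j,k$,
\begin{gather}
\Gamma_{ij}\Gamma_{jk}+\Gamma_{ji}\Gamma_{ik}-\Gamma_{ik}\Gamma_{jk}=0,\label{quad}\\
\p_j\Gamma_{ik}=0,\qquad \p_j\Gamma_{ij}=\p_i\Gamma_{ji}.\label{closed}
\end{gather}
The last identity also holds when $g=2$. In particular, $\Gamma_{ij}$ depends only on $u_i$ and $u_j$.
\end{lem}

\begin{proof}
Denote the left side of \eqref{quad} by $\Theta^k_{ij}$. Comparing the coefficients of $\p_kf$ in $\p_j(\p_i\p_kf)=\p_k(\p_i\p_jf)$ gives $\p_j\Gamma_{ik}=\Theta^k_{ij}$.

Suppose $m_j\ge2$. Then $\Theta^k_{ij}=0$ by Lemma \ref{coord}. No principal normal depends on $u_j$, so \eqref{cod} gives $\p_j\Gamma_{ij}=0=\p_i\Gamma_{ji}$. The case $m_i\ge2$ is symmetric.

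Suppose $m_i=m_j=1$. With sums over $k\ne i,j$, \eqref{cod} gives
\begin{align*}
\p_i\p_j(\eta_i+\eta_j)&=(\p_j\Gamma_{ij}-\p_i\Gamma_{ji})(\eta_i-\eta_j)\\
&\quad+\sum_km_k\big[\Gamma_{ij}\Gamma_{jk}(\eta_j-\eta_k)+\Gamma_{ji}\Gamma_{ik}(\eta_i-\eta_k)\big],\\
\p_i\p_j\eta_k&=\Theta^k_{ij}(\eta_i-\eta_k)+\Gamma_{ik}\Gamma_{ji}(\eta_j-\eta_i)-\Gamma_{ik}\Gamma_{jk}(\eta_j-\eta_k).
\end{align*}
Hence $\p_i\p_j\sum_lm_l\eta_l=0$ becomes
$$
(\p_j\Gamma_{ij}-\p_i\Gamma_{ji})(\eta_i-\eta_j)+\sum_km_k\Theta^k_{ij}(\eta_i+\eta_j-2\eta_k)=0 .
$$
The $g-1$ vectors in this relation are linearly independent.
\end{proof}

When $m_i=1$, we put $p_i=|\p_if|^{-2}$. By \eqref{fij},
\begin{equation}\label{dp}
\p_jp_i=-2\Gamma_{ji}\,p_i\qquad(j\ne i).
\end{equation}
If $g=n$, the coordinates are orthogonal. The Gauss equation and the usual formula for the sectional curvature $K_{ij}$ of the plane $E_i\oplus E_j$ then give
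\begin{equation}\label{gauss}
\begin{aligned}
1+\ip{\eta_i}{\eta_j}=K_{ij}={}&-p_i(\p_i\Gamma_{ij}+\Gamma_{ij}^2)-\tfrac12\Gamma_{ij}\p_ip_i\\
&-p_j(\p_j\Gamma_{ji}+\Gamma_{ji}^2)-\tfrac12\Gamma_{ji}\p_jp_j-\sum_{k\ne i,j}p_k\Gamma_{ki}\Gamma_{kj}.
\end{aligned}
\end{equation}

\section{Local Splitting and Global Classification}\label{sec3}

\subsection{Warped immersions}\label{s1}

Let $\R^{N+1}=V_0\oplus V_1\oplus\dots\oplus V_s$ be an orthogonal splitting. On $M=M_0\times M_1\times\dots\times M_s$, consider an immersion into $\Sp^N$ of the form
\begin{equation}\label{warp}
f=(z,r_1Y_1,\dots,r_sY_s).
\end{equation}
Here $z\in V_0$ and $r_a>0$ are functions on $M_0$, which may be a point, and $Y_a$ immerses $M_a^{n_a}$ into the unit sphere of $V_a$. The induced metric is
$$
|dz|^2+\sum dr_a^2+\sum r_a^2|dY_a|^2 .
$$
Hence $\Delta(r_aY_a)=(\Delta r_a)Y_a+r_a^{-1}\Delta_{M_a}Y_a$. Since $\ip{\Delta_{M_a}Y_a}{Y_a}=-n_a$, the map $f$ is minimal if and only if every $Y_a$ is minimal and
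\begin{equation}\label{eig}
\Delta z=-nz,\qquad \Delta r_a=\frac{n_a}{r_a}-nr_a .
\end{equation}
If $M_0$ is a point, this says $z=0$ and $r_a^2=n_a/n$. If $M_0$ is an interval parametrized by arc length, it is \eqref{ode}.

Assume that $f$ is minimal. Put $\zeta_a=-Y_a^\perp/r_a$, where $\perp$ is the projection to the normal space of $f$ in $\Sp^N$. From $Y_a=r_af+\nabla r_a+Y_a^\perp$ we get
\begin{equation}\label{norm}
|\zeta_a|^2=r_a^{-2}-1-|\nabla\log r_a|^2 .
\end{equation}
Differentiating \eqref{warp} twice shows that $\alpha$ vanishes on pairs of vectors tangent to different factors, and that
\begin{equation}\label{alpha}
\alpha(X,X')=r_a\alpha_a(X,X')+\ip X{X'}\zeta_a\qquad(X,X'\in TM_a).
\end{equation}
Here $\alpha_a$ is the second fundamental form of $Y_a$. The first normal spaces of the $Y_a$ are orthogonal to one another and to all $\zeta_b$.

\begin{lem}\label{conv}
If $M_0$ is an interval, then $\zeta_1,\dots,\zeta_s$ are linearly independent if and only if $z\wedge z'\ne0$. Moreover, every tower is simplicial.
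\end{lem}

\begin{proof}
A combination of the vectors $Y_a$ is orthogonal to all $dY_b$. So it has no normal part exactly when it lies in the span of $f$ and $TM_0$. If $M_0$ is an interval, a nonzero such combination exists exactly when a nontrivial combination of $f$ and $\p_tf$ has no $V_0$-component. This proves the first claim. If $M_0$ is a point, the $\zeta_a$ span a space of dimension $s-1$.

Now let each $Y_a$ be simplicial, with $g_a$ principal normals. By \eqref{alpha}, a product has flat normal bundle, $g\le\sum g_a$ and $q=\sum(g_a-1)+s-1$. A spiral has flat normal bundle, $g\le1+\sum g_a$ and $q=\sum(g_a-1)+s$. In both cases $q=g-1$. Great spheres have $(g,q)=(1,0)$, and the initial surfaces have $(g,q)=(2,1)$. The second claim follows by induction.
\end{proof}

\subsection{The order on the principal normals}\label{s2}

Let $f$ be simplicial with $g\ge2$. We pass to a coordinate box on which each $\Gamma_{ij}$ vanishes either identically or nowhere, and write $i\to j$ in the second case. By Lemma \ref{coord}, $i\to j$ implies $m_i=1$. For distinct $i,j,k$, identity \eqref{quad} gives three rules:
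\begin{itemize}
\item[(R1)] if $i\to j$ and $j\to k$, then $i\to k$;
\item[(R2)] if $i\to k$ and $j\to k$, then $i\to j$ or $j\to i$;
\item[(R3)] if $j\to k$ and $j\not\to i$, then $\Gamma_{ij}=\Gamma_{ik}$.
\end{itemize}
Join $i$ and $j$ by an edge if $i\to j$ or $j\to i$. Define the \emph{top class}
$$
I=\{\,i\mid i\to j\text{ for all }j\ne i\,\},
$$
and let $B_1,\dots,B_s$ be the connected components of the graph that remains after $I$ is removed.

\begin{lem}\label{split}
If $I=\emptyset$, then $s\ge2$. Whenever $s\ge1$, the immersion has the form \eqref{warp}, where $M_0$ has coordinates $(u_i)_{i\in I}$ and $M_a$ has coordinates $(u_k)_{k\in B_a}$. Each $Y_a$ is simplicial, and
\begin{equation}\label{mean}
\zeta_a=\frac1{n_a}\sum_{k\in B_a}m_k\eta_k .
\end{equation}
For $i\in I$, the function $\Gamma_i^a:=\p_i\log r_a$ depends only on $u_i$, and it equals $\Gamma_{ik}$ for every $k\in B_a$.
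\end{lem}

The splitting is of the type studied by N\"olker \cite{no96}. We prove it directly.

\begin{proof}
Suppose that the whole graph is connected. Choose $i$ so that $W_i=\{i\}\cup\{j\mid i\to j\}$ is as large as possible. If $i\notin I$, some edge joins $k\in W_i$ to $l\notin W_i$. By (R1) we have $l\to k$, and then $l\to i$ by (R2). So $W_l\supsetneq W_i$, a contradiction. This proves the first claim.

If $k\notin I$ and $i\in I$, then $k\not\to i$ by (R1). Hence $\Gamma_{kj}=0$ whenever $k\in B_a$ and $j\notin B_a$. For $i\in I$, rule (R3) shows that $\Gamma_{ik}$ is the same function $\Gamma_i^a$ for all $k\in B_a$. By \eqref{closed}, it depends only on $u_i$. Put $r_a=\exp\sum_{i\in I}\int\Gamma_i^a\,du_i$.

By \eqref{fij}, the vector $r_a^{-1}\p_kf$, $k\in B_a$, depends only on the variables of $B_a$. So there are maps $Y_a$ on $M_a$ such that $f-\sum r_aY_a$ is a function on $M_0$. Let $V_a$ be spanned by all values of $dY_a$. These subspaces are mutually orthogonal, because the $E_k$ are orthogonal and the variables are independent. After a translation, $Y_a$ takes values in $V_a$.

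The $V_a$-component of $f$ is then $r_a(Y_a+c_a)$, with $c_a:M_0\to V_a$. From $\ip f{\p_kf}=0$ we get $\ip{Y_a+c_a}{dY_a}=0$. The difference of two values of $c_a$ is thus orthogonal to $V_a$, so $c_a$ is constant. We absorb it into $Y_a$. Then $|Y_a|$ is a positive constant, and rescaling $r_a$ gives \eqref{warp}.

As $Y_a$ is minimal, the trace of \eqref{alpha} gives \eqref{mean}. By \eqref{alpha} again, $Y_a$ has flat normal bundle, with the affinely independent principal normals $r_a(\eta_k-\zeta_a)$, $k\in B_a$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s3}

The main step is the following proposition, proved in Subsection \ref{s5}.

\begin{prop}\label{key}
If $g\ge3$, then $I$ has at most one element.
\end{prop}

If an open piece of $f$ is a tower, then $f$ is simplicial by Lemma \ref{conv} and analyticity. Conversely, let $f$ be simplicial. If $g=1$, it is totally geodesic. If $g\ge2$, there are three cases.

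\medskip
\noindent\textbf{Case 1: $I=\emptyset$.} By Lemma \ref{split} and \eqref{eig}, $f$ is locally a product of at least two simplicial immersions.

\medskip
\noindent\textbf{Case 2: $|I|=1$.} Now $M_0$ is an interval and \eqref{ode} holds. As $z$ solves a linear equation of second order, it stays in a plane. The vectors \eqref{mean} are linearly independent, since the only relation among the principal normals involves all of them. So $z\wedge z'\ne0$ by Lemma \ref{conv}, and $f$ is locally a spiral over simplicial immersions.

\medskip
\noindent\textbf{Case 3: $|I|\ge2$.} Proposition \ref{key} gives $g=2$, and $m_1=m_2=1$. Thus $f$ is a minimal surface in a great $\Sp^{n+q}=\Sp^3$, and it is not totally geodesic.

\medskip
Induction on $n$ proves (1).

For (2), let $M$ be complete and simply connected. The case $g=1$ and Case 3 need no further argument. Suppose that $f$ is a spiral on an open set $U$. By analyticity, $f=(z,f_1,\dots,f_s)$ takes values in $\R^2\oplus V_1\oplus\dots\oplus V_s$ on all of $M$. Put $r_a=|f_a|$ and $\theta=z_1dz_2-z_2dz_1$.

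By \eqref{ode}, we have $\big(\prod r_a^{n_a}\big)\theta=J\,dt$ on $U$, with a constant $J\ne0$. The analytic identity
$$
|\theta|^2\prod_ar_a^{2n_a}=J^2
$$
therefore holds on $M$, and no $r_a$ vanishes. So $Y_a=f_a/r_a$ and $\tau=J^{-1}\big(\prod r_a^{n_a}\big)\theta$ are analytic on $M$, and $|df|^2=\tau^2+\sum r_a^2|dY_a|^2$ everywhere.

The metric $\tau^2+\sum|dY_a|^2$ dominates $|df|^2$, so it is complete. The tensors $\tau$ and $|dY_a|^2$ are parallel for it on $U$, hence on $M$. By the de Rham theorem, $M=\R\times M_1\times\dots\times M_s$, with complete simply connected factors. Again by analyticity, $z$ and $r_a$ depend only on $t\in\R$ and solve \eqref{ode}, while $Y_a$ is a simplicial immersion of $M_a$. Thus $f$ is globally a spiral.

The product case is the same, with constant $r_a$ and without $\tau$. Induction on $n$ proves (2). \hfill$\Box$

\subsection{Proof of Corollaries \ref{dim3} and \ref{global}}\label{s4}

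Let $n=3$, so that $q\le2$. If $q=0$, then $f$ is totally geodesic. If $q=1$, write locally $\alpha=h\,\xi$, with a unit normal field $\xi$. The form $h$ is nonzero and trace-free, so it has rank at least two. The Codazzi equation gives $h(Y,Z)\nabla^\perp_X\xi=h(X,Z)\nabla^\perp_Y\xi$, which forces $\nabla^\perp\xi=0$. Hence $f(M)$ lies in a great $\Sp^4$.

If $q=2$, then $g=3$ and $f$ is simplicial in a great $\Sp^5$. Every two-dimensional tower with $g=2$ is a minimal surface $Y$ of $\Sp^3$. So a three-dimensional tower with $g=3$ is of the form (a), of the form (b), or the product of such a $Y$ with a circle. The last case includes the product of three circles, and it is the solution $r^2=2/3$ in (a). Corollary \ref{dim3} now follows from Theorem \ref{main}.

In Corollary \ref{global} we have $q=n-1$, so $f$ is simplicial with $g=n$. No great sphere of dimension at least two occurs in its tower, since it would give a multiple principal normal. By Theorem \ref{main}(2), the universal cover of $M$ is a product of lines and simply connected surfaces. None of these surfaces is a sphere, because minimal two-spheres in $\Sp^3$ are totally geodesic \cite{al66}. This proves (1).

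For (2), we write the scalar curvature $R=n(n-1)-S$ in divergence form, as de Almeida--Brito \cite{ab90} and Tang--Yan \cite{ty23} did for hypersurfaces. List the principal normals with multiplicity and put $D=|\eta_1\wedge\dots\wedge\eta_{n-1}|$. Since $\sum\eta_i=0$, the omitted index does not matter, and $D$ is continuous on $M$. The formulas of Section \ref{sec2} hold near every point of $\{D>0\}$. There, set
$$
e_i=\sqrt{p_i}\,\p_i,\qquad F_{ij}=\sqrt{p_i}\,\Gamma_{ij},\qquad V=\sum_i\sum_{j\ne i}F_{ij}\,e_i .
$$
Then $\operatorname{div}e_i=\sum_{j\ne i}F_{ij}$, and \eqref{gauss} reads
$$
-K_{ij}=e_i(F_{ij})+F_{ij}^2+e_j(F_{ji})+F_{ji}^2+\sum_{k\ne i,j}F_{ki}F_{kj}.
$$
Summing gives $R=-2\operatorname{div}V+|V|^2-\sum_{i\ne j}F_{ij}^2$. Differentiating $\bigwedge_{j\ne i}\eta_j$ by \eqref{cod}, with $\eta_i=-\sum_{j\ne i}\eta_j$, gives $\p_i\log D=-2\sum_{j\ne i}\Gamma_{ij}$. Thus $V=-\frac12\nabla\log D$, and
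$$
4\Delta D^{1/4}=\Big(R+\sum_{i\ne j}F_{ij}^2\Big)D^{1/4}\qquad\text{on }\{D>0\}.
$$
If $R\ge0$, the strong maximum principle shows that the set where $D$ is maximal is open and closed. Hence $D$ is constant, $R=0$, and all $F_{ij}$ vanish. By Lemma \ref{split}, $f$ is locally the product of $n$ circles. Since $M$ is closed and $f$ is analytic, $f$ covers the Clifford torus. \hfill$\Box$

\subsection{Proof of Proposition \ref{key}}\label{s5}

Suppose that $g\ge3$ and $1,2\in I$. For distinct $i,j\in I$ and any third index $k$, \eqref{quad} can be written as
\begin{equation}\label{ratio}
\frac{\Gamma_{ij}}{\Gamma_{ik}}+\frac{\Gamma_{ji}}{\Gamma_{jk}}=1 .
\end{equation}
By \eqref{closed}, there are functions $\varphi_{ij}=\varphi_{ji}$ of $(u_i,u_j)$ with $d\varphi_{ij}=\Gamma_{ij}du_i+\Gamma_{ji}du_j$. By \eqref{dp},
\begin{equation}\label{pw}
p_i=a_i(u_i)\,w_i,\qquad w_i=\exp\Big(-2\sum_{j\in I\setminus\{i\}}\varphi_{ij}\Big)\qquad(i\in I).
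\end{equation}
Put $\kappa_{ij}=-\p_i\p_j\varphi_{ij}/(\Gamma_{ij}\Gamma_{ji})$. This function is unchanged when each coordinate is reparametrized.

\medskip
\noindent\textbf{Step 1: a normal form for $|I|\ge3$.} For distinct $i,j,k\in I$, \eqref{ratio} gives
$$
\frac{\Gamma_{ji}}{\Gamma_{jk}}=\frac{\Gamma_{ik}-\Gamma_{ij}}{\Gamma_{ik}},\qquad
\frac{\Gamma_{ki}}{\Gamma_{kj}}=\frac{\Gamma_{ij}-\Gamma_{ik}}{\Gamma_{ij}}.
$$
Dividing, we see that $\rho_{ij}=-\Gamma_{ij}/\Gamma_{ji}$ satisfies $\rho_{ij}\rho_{jk}=\rho_{ik}$. As $\rho_{ij}$ depends only on $(u_i,u_j)$, the function $\p_i\log|\rho_{ij}|$ is independent of $j$ and depends only on $u_i$. It follows that $\rho_{ij}=\rho_i(u_i)/\rho_j(u_j)$ for suitable functions $\rho_i$.

Replacing $u_i$ by $\int\rho_i\,du_i$, we arrange that $\Gamma_{ij}=-\Gamma_{ji}$. Now \eqref{ratio} reads $\Gamma_{ij}^{-1}+\Gamma_{jk}^{-1}=\Gamma_{ik}^{-1}$. In the same way, this gives $\Gamma_{ij}^{-1}=x_i(u_i)-x_j(u_j)$. By \eqref{closed}, $x_i'=x_j'$. Hence there is a constant $\kappa$ with
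\begin{equation}\label{normal}
\Gamma_{ij}=\frac1{x_{ij}},\qquad x_{ij}:=x_i-x_j,\qquad x_i'=\kappa\qquad(i,j\in I).
\end{equation}
In particular, $\kappa_{ij}=\kappa$ for all pairs.

The next two steps show that $\kappa_{ij}=2$, and derive a quadratic relation. For real numbers $y,y',y''$ and vectors $\xi,\xi',\xi''$, write
$$
\mathcal C(y,\xi;\,y',\xi';\,y'',\xi'')=(y-y')\ip\xi{\xi'}+(y'-y'')\ip{\xi'}{\xi''}+(y''-y)\ip{\xi''}\xi .
$$

\medskip
\noindent\textbf{Step 2: the case $s=0$.} Here $|I|=g=n\ge3$. By \eqref{gauss} and \eqref{normal}, $K_{ij}=\mathcal K_{ij}[p]$, where $\mathcal K_{ij}$ is the linear operator
\begin{equation}\label{K}
\mathcal K_{ij}[p]=-\frac{\p_ip_i-\p_jp_j}{2x_{ij}}-(1-\kappa)\frac{p_i+p_j}{x_{ij}^2}-\sum_{k\ne i,j}\frac{p_k}{x_{ki}x_{kj}}.
\end{equation}
For arbitrary functions $p_1,\dots,p_n$,
\begin{equation}\label{cyc}
x_{12}\mathcal K_{12}[p]+x_{23}\mathcal K_{23}[p]+x_{31}\mathcal K_{31}[p]
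=(\kappa-2)\,\frac{p_1x_{23}^2+p_2x_{13}^2+p_3x_{12}^2}{x_{12}x_{13}x_{23}}.
\end{equation}
Indeed, the derivative terms cancel. So do the terms in $p_l$ for $l\ge4$, because $x_{ij}/(x_{li}x_{lj})=x_{li}^{-1}-x_{lj}^{-1}$. For the coefficient of $p_1$, use $x_{12}^{-1}+x_{31}^{-1}=x_{23}/(x_{12}x_{13})$.

Assume $\kappa\ne2$. Consider the vector fields $T=\sum\p_i$ and $Z=\sum x_i\p_i$. From \eqref{cod}, \eqref{pw} and \eqref{normal},
\begin{equation}\label{TZ}
\begin{aligned}
Tx_{ij}&=0,& Tw_i&=0,& T\eta_i&=0,\\
Zx_{ij}&=\kappa x_{ij},\quad& Zw_i&=-2(n-1)w_i,\quad& Z\eta_i&=-n\eta_i .
\end{aligned}
\end{equation}
Applying $T$ to \eqref{gauss} gives $\mathcal K_{ij}[Tp]=0$, where $Tp_i=a_i'w_i$. By \eqref{cyc},
\begin{equation}\label{P}
P_1+P_2+P_3=0,\qquad P_i=a_i'w_ix_{jk}^2,\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
For $i\ne j$ we have $\p_iP_j=\lambda_{ij}P_j$, with $\lambda_{ij}=-2/x_{ij}+2\kappa/x_{ik}$. Since $\p_1\lambda_{21}=\p_2\lambda_{12}$, the operators $\p_1-\lambda_{12}$ and $\p_2-\lambda_{21}$ commute. Their product therefore annihilates $P_1$ and $P_2$. Using $\lambda_{ik}-\lambda_{ij}=2(\kappa+1)(x_{ij}^{-1}-x_{ik}^{-1})$, we obtain from \eqref{P}
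$$
0=\big[\p_1(\lambda_{23}-\lambda_{21})+(\lambda_{13}-\lambda_{12})(\lambda_{23}-\lambda_{21})\big]P_3
=-\frac{2(\kappa+1)(\kappa+2)}{x_{12}^2}\,P_3 .
$$
The same holds for every triple of indices. So either all $a_i$ are constant, or $\kappa\in\{-1,-2\}$. We claim that in both cases $G_{ij}=\ip{\eta_i}{\eta_j}$ vanishes for $i\ne j$. Note that $ZG_{ij}=-2nG_{ij}$.

If all $a_i$ are constant, then \eqref{K} and \eqref{TZ} give $ZK_{ij}=cK_{ij}$, with $c=-2(n-1+\kappa)$. Hence $(c+2n)G_{ij}=-c$. This rules out $c=-2n$, so $G_{ij}$ is constant. It is then zero, because $ZG_{ij}=-2nG_{ij}$.

If $\kappa\in\{-1,-2\}$, use the $x_i$ as variables. Then $w_i$ is a constant multiple of $\prod_{j\ne i}x_{ij}^{e}$, where $e=-2/\kappa\in\{1,2\}$. Divide \eqref{P} by $(x_{12}x_{13}x_{23})^e$. The second and third terms become polynomials of degree at most one in $x_1$. So $a_1'\prod_{l\ge4}x_{1l}^e$ is such a polynomial too. As $a_1'$ does not depend on the $x_l$, it has no pole at $x_1=x_l$, and it is itself a polynomial of degree at most one.

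Thus every $a_i$ is a polynomial of degree at most two in $x_i$. By \eqref{K}, $K_{ij}-1$ is a sum of homogeneous rational functions of degrees at most $e(n-1)$. But $K_{ij}-1=G_{ij}$ is homogeneous of degree $en$ by \eqref{TZ}. So $G_{ij}=0$, and the claim is proved.

The claim gives $|\eta_i|^2=-\sum_{j\ne i}G_{ij}=0$ for all $i$, which is absurd. Therefore $\kappa=2$. Now \eqref{cyc} and \eqref{gauss} yield
\begin{equation}\label{rel1}
\mathcal C(x_i,\eta_i;\,x_j,\eta_j;\,x_k,\eta_k)=0\qquad\text{for all distinct }i,j,k .
\end{equation}

\medskip
\noindent\textbf{Step 3: the case $s\ge1$.} Define
$$
L\psi=e^{-2\varphi_{12}}\p_1\p_2\big(e^{2\varphi_{12}}\psi\big)
=\p_1\p_2\psi+2\Gamma_{21}\p_1\psi+2\Gamma_{12}\p_2\psi+2(2-\kappa_{12})\Gamma_{12}\Gamma_{21}\psi .
$$
Consider functions of the form
\begin{equation}\label{sep}
\psi=\sum_{i\in I}b_i(u_i)\,p_i+c\,r_a^{-2}+c',
\end{equation}
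with constants $c,c'$. By \eqref{pw}, $L$ annihilates $b_1p_1$ and $b_2p_2$. Every other nonconstant term $\chi$ satisfies $\p_1\chi=-2\Gamma_{1k}\chi$ and $\p_2\chi=-2\Gamma_{2k}\chi$ for some $k\ne1,2$. For such $\chi$, the first three terms of $L\chi$ cancel by Lemma \ref{flat}. Hence
\begin{equation}\label{L}
L\psi=2(2-\kappa_{12})\Gamma_{12}\Gamma_{21}\,(\psi-b_1p_1-b_2p_2).
\end{equation}

Let $\mathcal V=\prod_{i\in I}p_i^{-1/2}\prod_br_b^{n_b}$ be the part of the volume density that depends on $M_0$. By \eqref{pw},
$$
\p_i\log(\mathcal Vp_i)=\frac{a_i'}{2a_i}+\sum_bn_b\Gamma_i^b ,
$$
which depends only on $u_i$. So does $\Gamma_i^a$. Therefore
$$
\frac{\Delta r_a}{r_a}=\frac1{\mathcal Vr_a}\sum_{i\in I}\p_i\big(\mathcal Vp_i\Gamma_i^ar_a\big)=\sum_{i\in I}b_i(u_i)\,p_i
$$
for certain functions $b_i$. By \eqref{eig}, $\sum b_ip_i-n_ar_a^{-2}+n=0$. Applying \eqref{L} to each pair of indices gives
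$$
(2-\kappa_{ij})(b_ip_i+b_jp_j)=0\qquad(i\ne j\text{ in }I).
$$
Suppose that $\kappa_{12}\ne2$ on some open set. If $|I|\ge3$, then all $\kappa_{ij}\ne2$ by Step 1. In either case $\sum b_ip_i=0$ on that set, so $r_a$ is constant there. This contradicts $\Gamma_1^a\ne0$. Thus all $\kappa_{ij}$ equal $2$.

If $|I|=2$, this means $e^{2\varphi_{12}}=x_1(u_1)-x_2(u_2)$, with $x_1',x_2'\ne0$. If $|I|\ge3$, we have \eqref{normal} with $\kappa=2$. In both cases, take the $x_i$, $i\in I$, as coordinates. Then $\Gamma_{ij}=1/(2x_{ij})$. By \eqref{ratio}, the function $x_i-1/(2\Gamma_i^a)$ is the same for all $i\in I$, so it is a constant $c_a$. That is,
\begin{equation}\label{pos}
\Gamma_i^a=\frac1{2(x_i-c_a)}\qquad(i\in I).
\end{equation}

Write $\zeta=\zeta_a$. By \eqref{cod} and \eqref{mean}, $\p_i\zeta=\Gamma_i^a(\eta_i-\zeta)$ for $i\in I$. Differentiating once more and using \eqref{quad} gives
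$$
\p_1\p_2\zeta=-\Gamma_{21}\p_1\zeta-\Gamma_{12}\p_2\zeta .
$$
By \eqref{norm}, $|\zeta|^2$ has the form \eqref{sep}. Hence \eqref{L} gives
$$
0=\tfrac12L|\zeta|^2=\ip{\p_1\zeta}{\p_2\zeta}+\ip\zeta{\Gamma_{21}\p_1\zeta+\Gamma_{12}\p_2\zeta}.
$$
Divide by $\Gamma_1^a\Gamma_2^a$ and use \eqref{ratio}. The result is
$$
\ip{\eta_1}{\eta_2}-\frac{\Gamma_{12}}{\Gamma_1^a}\ip{\eta_1}\zeta-\frac{\Gamma_{21}}{\Gamma_2^a}\ip{\eta_2}\zeta=0 .
$$
The same holds for any pair in $I$. In view of \eqref{pos}, it says that
\begin{equation}\label{rel2}
\mathcal C(x_i,\eta_i;\,x_j,\eta_j;\,c_a,\zeta_a)=0\qquad(i\ne j\text{ in }I,\ 1\le a\le s).
\end{equation}

\medskip
\noindent\textbf{Step 4: the contradiction.} We use the following fact, proved in Subsection \ref{s6}.

\begin{asser}\label{asser}
Let $y_1,\dots,y_l$, $l\ge2$, be distinct real numbers, and let $\mu_1,\dots,\mu_l\ge1$. Let $\mathcal J$ be a component of $\R\setminus\{y_1,\dots,y_l\}$ having $y_1$ as an endpoint. Let $\xi_1,\dots,\xi_l$ be pointwise linearly independent functions from $\mathcal J$ to a Euclidean space such that
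\begin{equation}\label{JP}
\frac{d\xi_b}{dx}=\frac{\eta-\xi_b}{2(x-y_b)},\qquad\eta=-\sum_{b=1}^l\mu_b\xi_b .
\end{equation}
Then $\mathcal C(x,\eta;\,y_1,\xi_1;\,y_2,\xi_2)$ does not vanish identically on $\mathcal J$.
\end{asser}

In the situation of either Step 2 or Step 3, let $x=x_1$ vary and freeze all other coordinates. Assign to each index $k\ne1$ a \emph{position}, namely $x_k$ if $k\in I$, and $c_a$ if $k\in B_a$. By \eqref{pos} and $x_{ij}\ne0$, an index in $I$ shares its position with no other index. As $2\in I$ and $g\ge3$, there are at least two distinct positions.

Call the distinct positions $y_1,\dots,y_l$. Let $\mu_b$ be the total multiplicity of the indices with position $y_b$, and let $\xi_b$ be the weighted mean of their principal normals. The $\xi_b$ are linearly independent. By \eqref{cod}, they satisfy \eqref{JP} with $\eta=\eta_1$.

The system \eqref{JP} is linear with analytic coefficients. So the $\xi_b$ extend analytically to a whole component $\mathcal J$, and they stay linearly independent. Only the solutions of \eqref{JP} are continued here, not the immersion. Label the positions so that $y_1$ is an endpoint of $\mathcal J$, and choose $y_2$ as follows.
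\begin{itemize}
\item If $s=0$, take any other position and use \eqref{rel1}.
\item If $s\ge1$, arrange that one of $y_1,y_2$ is some $x_j$ with $j\in I\setminus\{1\}$ and the other is some $c_a$. Then average \eqref{rel2}, with weights $n_a$, over the blocks that have this position.
\end{itemize}
Since $\mathcal C$ only changes sign when two of its pairs are exchanged, $\mathcal C(x,\eta;y_1,\xi_1;y_2,\xi_2)$ vanishes on a subinterval. By analyticity, it vanishes on $\mathcal J$. This contradicts Assertion \ref{asser} and proves Proposition \ref{key}. \hfill$\Box$

\subsection{Proof of Assertion \ref{asser}}\label{s6}

Changing the signs of $x$ and of all $y_b$ preserves \eqref{JP}, and it only changes the sign of $\mathcal C$. So we may assume that $t=x-y_1>0$ on $\mathcal J$. Put
$$
\mu=\mu_1,\qquad\beta=\frac{\mu+1}2\ge1,\qquad\delta=\eta-\xi_1,\qquad w=(\xi_2,\dots,\xi_l).
$$
Then $\delta=-(\mu+1)\xi_1-\sum_{b\ge2}\mu_b\xi_b$. For small $t$, \eqref{JP} takes the form
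$$
\delta'=-\frac\beta t\,\delta+O(|\delta|+|w|),\qquad w'=O(|\delta|+|w|),
$$
with constants independent of the solution. The function $Q=t^\beta(|\delta|^2+|w|^2)^{1/2}$ therefore satisfies $Q'\ge-CQ$ and $|(t^\beta\delta)'|\le CQ$. Fix a small $t_0>0$. It follows that $Q\le e^{Ct_0}Q(t_0)$ on $(0,t_0]$, that $t^\beta\delta$ has a limit $v$ as $t\to0$, and that
\begin{equation}\label{lim}
|v-t_0^\beta\delta(t_0)|\le Ct_0e^{Ct_0}Q(t_0).
\end{equation}

We check that $v\ne0$. By linear independence, there is a vector $\nu$ orthogonal to $\xi_2(t_0),\dots,\xi_l(t_0)$ with $\ip{\delta(t_0)}\nu=1$. Estimate \eqref{lim} also applies to the scalar solution $\ip{\xi_b}\nu$. It gives $|\ip v\nu-t_0^\beta|\le Ct_0e^{Ct_0}t_0^\beta$. For small $t_0$, this forces $v\ne0$.

Let $\Lambda(t)=\int_t^{t_0}\sigma^{-\beta}d\sigma$. As $t\to0$,
$$
\Lambda\to\infty,\qquad t^\beta\Lambda\to0,\qquad\frac{t^{1-\beta}}\Lambda\to\beta-1=\frac{\mu-1}2 .
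$$
Since $w'=O(t^{-\beta})$, we have $w=O(\Lambda)=o(t^{-\beta})$. Consequently
$$
t^\beta\eta\to\frac{\mu}{\mu+1}\,v,\qquad t^\beta\xi_1\to-\frac1{\mu+1}\,v .
$$
Put $d=y_1-y_2\ne0$. Integrating $\xi_2'=(\eta-\xi_2)/(2(t+d))$ gives
$$
\frac{\xi_2}\Lambda\to-\frac{\mu}{2(\mu+1)d}\,v .
$$
Finally, $\mathcal C(x,\eta;y_1,\xi_1;y_2,\xi_2)=t\ip\eta{\xi_1-\xi_2}-d\ip\delta{\xi_2}$. Hence
$$
\lim_{t\to0}\frac{t^\beta}\Lambda\,\mathcal C
=-\frac{\mu(\mu-1)}{2(\mu+1)^2}|v|^2+\frac{\mu}{2(\mu+1)}|v|^2
=\frac{\mu\,|v|^2}{(\mu+1)^2}>0 .
$$
This proves Assertion \ref{asser}. \hfill$\Box$

\end{document}
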